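# A short proof of the sharp mean square bound for lattice points in convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Iosevich, Sawyer and Seeger on the mean square of the lattice point discrepancy of a smooth convex body with nonvanishing curvature. It rests on one linear inequality for the number of pairs of lattice points with nearly equal radii. In dimension three the proof also removes a logarithm from the known bound, so the resulting estimate is sharp in every dimension.

## 1. Introduction

Let $d\ge2$. Call a compact convex set $\Omega\subset\mathbb R^d$ *admissible* if it contains the origin in its interior and its boundary is $C^\infty$ with nowhere vanishing Gaussian curvature. Put
$$N(t)=\#(t\Omega\cap\mathbb Z^d),\qquad E(t)=N(t)-|\Omega|t^d .$$
Replacing $\Omega$ by its interior changes $E(t)$ for only countably many $t$.

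**Theorem.** *If $\Omega$ is admissible, then for all $R\ge2$,*
$$\frac1R\int_R^{2R}E(t)^2\,dt\ \le\ C_\Omega\begin{cases}R,& d=2,\\ R^2\log R,& d=3,\\ R^{2d-4},& d\ge4.\end{cases}$$

Equivalently, the root mean square over $[R,2R]$ of the relative error $E(t)/(|\Omega|t^d)$ is $O(R^{-3/2})$, $O(R^{-2}\sqrt{\log R})$ and $O(R^{-2})$ in the three cases.

### Previous results

The planar bound is due to Nowak [N1]. Müller [M] proved $O(R^{2d-4+\varepsilon})$ for $d\ge4$. Iosevich, Sawyer and Seeger [ISS, Theorem 1.1] proved the Theorem for $d\ne3$, and obtained $O(R^2\log^2R)$ for $d=3$. I know of no later simplification of their proof and no improvement of their three-dimensional bound.

The ball shows that none of the three bounds above can be improved. This follows from the asymptotic formulas of Cramér [C] for $d=2$ and Jarník [J] for $d=3$. For $d\ge4$, note that $N$ is constant on each interval $[\sqrt n,\sqrt{n+1})$, while the volume grows there by about $n^{(d-2)/2}$.

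### What is new

The first contribution is a simpler proof. In addition to smoothing and Poisson summation, the argument of [ISS] uses:

- symbol estimates for the Fourier transform of $\Omega$, with repeated integration by parts;
- a cubic inequality bounding the number of lattice points in a thin shell by a smoothed form of $\int E^2\,dN$;
- an overlap argument to sum these inequalities;
- Hlawka's pointwise bound $E(t)=O(t^{d-2+2/(d+1)})$;
- a nonlinear bootstrap for the mean squares of $\Omega$ and its polar body.

We need none of these. We count pairs of lattice points whose radii are about $L$ and differ by less than $\varepsilon$. One linear inequality (Lemma 3) bounds this count by the same count for the polar body. For $d\ge3$, widening the window from $\varepsilon=1/L$ to $\varepsilon=A/L$ multiplies the main term by $A$ and the polar term by $A^{2-d}$. For a large constant $A$, the polar term can therefore be absorbed. The same argument covers $d=2$ after a change of exponent.

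The second contribution is the sharp bound $R^2\log R$ for $d=3$. It needs no extra work, because the pair count is obtained without loss.

### Borrowed ideas

The smoothing in §2 is classical [Hö, §7.7], and so is the use of the Fejér kernel in §3 (see, for example, [N2]). The polar body is used in [M] and [ISS]. As in [ISS], we treat a body and its polar together and bound a truncated supremum in terms of itself. Robert and Sargos [RS] and Huang [Hu] bootstrap related counting problems by combining duality with monotonicity in the window width. Their estimates lose at least logarithmic factors, and we do not use them.

### Notation and two standard facts

Write $e(u)=e^{2\pi iu}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Omega$. Let
$$\rho(x)=\inf\{t>0:x\in t\Omega\},\qquad \rho^*(\xi)=\max_{x\in\Omega}x\cdot\xi .$$
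Both functions are subadditive, positively homogeneous of degree one, and comparable to the Euclidean norm. The polar body is $\Omega^*=\{\rho^*\le1\}$. Besides Poisson summation, we use two classical facts, which are also used in [ISS].

**Polarity** (see [M, Lemma 1]). The body $\Omega^*$ is admissible, and $\Omega^{**}=\Omega$. Indeed, admissibility means that $\rho^2/2$ is smooth with positive definite Hessian away from the origin. This property passes to its Legendre transform $(\rho^*)^2/2$.

**Stationary phase** (Hlawka [Hl], Herz [He]; see [Hö, §7.7]). For $|\xi|\ge1$,
$$\widehat{\chi_\Omega}(\xi)=\overline{a(\xi)e(\rho^*(\xi))}+a(-\xi)e(\rho^*(-\xi))+O\big(|\xi|^{-(d+3)/2}\big),\tag{1}$$
where $a$ is continuous on $\mathbb R^d\setminus\{0\}$ and positively homogeneous of degree $-(d+1)/2$.

## 2. Poisson summation

Fix an even nonnegative function $\zeta\in C_c^\infty(\mathbb R^d)$, supported in $\Omega$, with integral $1$. For $0<\varepsilon\le1$ and $s>0$ set
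$$N_\varepsilon(s)=\sum_{k\in\mathbb Z^d}\int\chi_{s\Omega}(k-\varepsilon y)\zeta(y)\,dy .$$
On the support of $\zeta$ we have $\rho(\pm y)\le1$, so $|\rho(k-\varepsilon y)-\rho(k)|\le\varepsilon$. Hence
$$N_\varepsilon(t-\varepsilon)\le N(t)\le N_\varepsilon(t+\varepsilon)\qquad(t>\varepsilon).\tag{2}$$
Define
$$F_\varepsilon(s)=\sum_{m\in\mathbb Z^d\setminus\{0\}}c_m\,e(s\rho^*(m)),\qquad c_m=2a(m)\widehat\zeta(\varepsilon m).$$
Since $\widehat\zeta$ decays rapidly,
$$|c_m|\lesssim|m|^{-(d+1)/2}(1+\varepsilon|m|)^{-d}.\tag{3}$$

**Lemma 1.** *If $0<\varepsilon\le1$, $t\ge\max(4,1/\varepsilon)$ and $|s-t|\le3\varepsilon$, then*
$$N_\varepsilon(s)=|\Omega|t^d+t^{(d-1)/2}\operatorname{Re}F_\varepsilon(s)+O(\varepsilon t^{d-1}).$$

*Proof.* Note that $s\ge1$ and $s\asymp t$. Let $S$ be the sum over $m\neq0$ of the right side of (3). Then $|F_\varepsilon|\lesssim S\lesssim\varepsilon^{-(d-1)/2}\le t^{(d-1)/2}$. Since $\widehat\zeta$ is real and even, Poisson summation and (1) give
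$$N_\varepsilon(s)=\sum_{m\in\mathbb Z^d}s^d\,\widehat{\chi_\Omega}(sm)\widehat\zeta(\varepsilon m)=|\Omega|s^d+s^{(d-1)/2}\operatorname{Re}F_\varepsilon(s)+O\big(t^{(d-3)/2}S\big).$$
Replacing $s^d$ by $t^d$ costs $O(\varepsilon t^{d-1})$. Replacing $s^{(d-1)/2}$ by $t^{(d-1)/2}$ costs $O(t^{(d-3)/2}S)$. Finally, $t^{(d-3)/2}S\lesssim t^{d-2}\le\varepsilon t^{d-1}$. ∎

## 3. Counting close pairs

Choose $c>0$ such that $\rho,\rho^*\ge2c$ on $\mathbb Z^d\setminus\{0\}$. From now on, $K$ and $L$ range over the dyadic numbers $2^j\ge c$, $j\in\mathbb Z$. The intervals $[K,2K)$ then cover all values of $\rho$ and $\rho^*$ at nonzero lattice points. Define
$$P(L,\delta)=\#\big\{(k,l)\in\mathbb Z^d\times\mathbb Z^d:\ L\le\rho(k)<2L,\ \ |\rho(k)-\rho(l)|<\delta\big\},$$
and define $P^*(L,\delta)$ in the same way with $\rho^*$. Both are nondecreasing in $\delta$.

We have the trivial bound
$$P(L,1)+P^*(L,1)\lesssim L^{2d-1}.\tag{4}$$
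Indeed, there are $O(L^d)$ choices of $k$. For each of them, the unit cubes centred at the possible points $l$ lie in a shell of bounded thickness and volume $O(L^{d-1})$.

The next lemma shows that close pairs control mean squares.

**Lemma 2.** *Suppose that $\sum_{m\ne0}|b_m|<\infty$ and that $|b_m|\le B(K)$ whenever $K\le\rho^*(m)<2K$. Then, for every interval $I$ of length $H>0$,*
$$\frac1H\int_I\Big|\sum_{m\ne0}b_m\,e(t\rho^*(m))\Big|^2dt\le3\sum_KB(K)^2\,P^*(K,1/H).$$

*Proof.* The function $\phi(u)=(\sin(\pi u)/(\pi u))^2$ is nonnegative and exceeds $1/3$ on $[-\frac12,\frac12]$. Its Fourier transform is $\max(0,1-|\xi|)$. Majorize $\chi_I(t)$ by $3\phi((t-t_0)/H)$, where $t_0$ is the midpoint of $I$, and expand the square. The left side is then at most
$$3\sum_{|\rho^*(m)-\rho^*(n)|<1/H}|b_m||b_n|\ \le\ 3\sum_{|\rho^*(m)-\rho^*(n)|<1/H}|b_m|^2,$$
by $2|b_m||b_n|\le|b_m|^2+|b_n|^2$ and symmetry. Now group the $m$ according to the interval $[K,2K)$ containing $\rho^*(m)$. ∎

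Applying Lemma 2 to the number of lattice points in a thin shell gives the key inequality.

**Lemma 3.** *If $5/L\le\varepsilon\le1$, then*
$$P(L,\varepsilon)\lesssim\varepsilon L^{2d-1}+\varepsilon L^d\sum_K\frac{P^*(K,\varepsilon)}{K^{d-1}(1+\varepsilon K)^{2d}}.$$
*The same holds with $P$ and $P^*$ interchanged.*

*Proof.* Let $I=[L-1,2L+1]$ and $D(t)=N(t+2\varepsilon)-N(t-2\varepsilon)\ge0$. If $(k,l)$ is counted by $P(L,\varepsilon)$ and $|t-\rho(k)|<\varepsilon$, then $t\in I$ and both $k$ and $l$ are counted by $D(t)$. Therefore
$$2\varepsilon P(L,\varepsilon)\le\int_ID(t)^2\,dt.\tag{5}$$
Every $t\in I$ satisfies $t\ge\max(4,1/\varepsilon)$ and $t\asymp L$. By (2) and Lemma 1,
$$D(t)\le N_\varepsilon(t+3\varepsilon)-N_\varepsilon(t-3\varepsilon)\lesssim\varepsilon L^{d-1}+L^{(d-1)/2}\,|F_\varepsilon(t+3\varepsilon)-F_\varepsilon(t-3\varepsilon)|.$$
The last difference equals $\sum_{m\ne0}b_m\,e(t\rho^*(m))$ with $b_m=2i\sin(6\pi\varepsilon\rho^*(m))\,c_m$. By (3) and $|\sin u|\le|u|$,
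$$|b_m|\lesssim\varepsilon|m|^{-(d-1)/2}(1+\varepsilon|m|)^{-d}.$$
Since $|I|\asymp L$ and $1/|I|\le\varepsilon$, Lemma 2 gives
$$\int_ID(t)^2\,dt\lesssim\varepsilon^2L^{2d-1}+\varepsilon^2L^d\sum_K\frac{P^*(K,\varepsilon)}{K^{d-1}(1+\varepsilon K)^{2d}}.$$
Together with (5), this proves the first assertion. For the second, apply the first to $\Omega^*$. ∎

Put $\gamma=2d-2$ if $d\ge3$, and $\gamma=5/2$ if $d=2$. In every dimension,
$$2d-2\le\gamma<2d-1\qquad\text{and}\qquad\gamma>d .$$

**Proposition 4.** *For all $L$ and all $0<\delta\le1$,*
$$\max\{P(L,\delta),P^*(L,\delta)\}\lesssim L^\gamma+\delta L^{2d-1}.$$

*Proof.* Fix $0<\eta\le1$ and let
$$M=\sup_L\ \sup_{\eta\le\delta\le1}\frac{\max\{P(L,\delta),P^*(L,\delta)\}}{L^\gamma+\delta L^{2d-1}}.$$
By (4), $M$ is finite. We must bound it independently of $\eta$. Let $A\ge5$ be a constant to be chosen. The implied constants below depend on neither $A$ nor $\eta$.

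Given $L$ and $\delta\in[\eta,1]$, widen the window to
$$\varepsilon=\delta+A/L .$$
We claim that
$$P(L,\delta)\lesssim\varepsilon L^{2d-1}+ML^\gamma(\varepsilon L)^{d-\gamma}.\tag{6}$$
If $\varepsilon>1$, this follows from (4). Otherwise $\eta\le\varepsilon\le1$, so the definition of $M$ gives $P^*(K,\varepsilon)\lesssim MK^\gamma(1+\varepsilon K)$. By Lemma 3,
$$P(L,\delta)\le P(L,\varepsilon)\lesssim\varepsilon L^{2d-1}+M\varepsilon L^d\sum_K\frac{K^{\gamma+1-d}}{(1+\varepsilon K)^{2d-1}}.$$
Since $0<\gamma+1-d<2d-1$, summing geometric series on either side of $K=1/\varepsilon$ bounds the last sum by $O(\varepsilon^{d-1-\gamma})$. This proves (6).

Now $\varepsilon L^{2d-1}=\delta L^{2d-1}+AL^{2d-2}\lesssim A(L^\gamma+\delta L^{2d-1})$. Also $(\varepsilon L)^{d-\gamma}\le A^{d-\gamma}$, because $\varepsilon L\ge A$ and $\gamma>d$. Thus (6) and its counterpart for $P^*$ give
$$M\le CA+CA^{d-\gamma}M,$$
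where $C$ depends only on $\Omega$. Choose $A$ so that $CA^{d-\gamma}\le\frac12$. Then $M\le2CA$ for every $\eta$. ∎

## 4. Proof of the Theorem

We may assume $R\ge4$, since $E$ is bounded on $[2,8]$. Take $\varepsilon=1/R$. By (2) and Lemma 1, for $R\le t\le2R$,
$$|E(t)|\lesssim R^{d-2}+R^{(d-1)/2}\big(|F_\varepsilon(t+\varepsilon)|+|F_\varepsilon(t-\varepsilon)|\big).\tag{7}$$
Apply Lemma 2 on the two intervals $[R,2R]\pm\varepsilon$, using the coefficient bound (3). Proposition 4 gives $P^*(K,1/R)\lesssim K^\gamma(1+K/R)$. Hence
$$\begin{aligned}\frac1R\int_R^{2R}E(t)^2\,dt&\lesssim R^{2d-4}+R^{d-1}\sum_K\frac{P^*(K,1/R)}{K^{d+1}(1+K/R)^{2d}}\\&\lesssim R^{2d-4}+R^{d-1}\sum_K\frac{K^{\gamma-d-1}}{(1+K/R)^{2d-1}}.\end{aligned}$$
The exponent $\gamma-d-1$ equals $-\frac12$ for $d=2$ and $d-3$ for $d\ge3$. The last sum, taken over dyadic $K\ge c$, is therefore $O(1)$ for $d=2$, $O(\log R)$ for $d=3$, and $O(R^{d-3})$ for $d\ge4$. This proves the Theorem. ∎

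**Remark (short intervals).** Let $d=2$, $R\ge4$ and $1\le H\le R$. Averaging the square of (7) over $[R,R+H]$ instead, and using Proposition 4 with $\delta=1/H$, gives
$$\frac1H\int_R^{R+H}E(t)^2\,dt\lesssim1+R\sum_K\frac{K^{-1/2}+H^{-1}}{(1+K/R)^4}\lesssim R\Big(1+\frac{\log R}H\Big).$$
This recovers [ISS, Theorem 1.2.1] when $H\ge\log R$, and Huxley's estimate [Hx] for smooth boundaries when $H=1$.

## References

[C] H. Cramér, *Über zwei Sätze des Herrn G. H. Hardy*, Math. Z. 15 (1922), 201–210.

[He] C. S. Herz, *Fourier transforms related to convex sets*, Ann. of Math. 75 (1962), 81–92.

[Hl] E. Hlawka, *Über Integrale auf konvexen Körpern I*, Monatsh. Math. 54 (1950), 1–36.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[Hu] J.-J. Huang, *The density of rational points near hypersurfaces*, Duke Math. J. 169 (2020), 2045–2077; arXiv:1711.01390.

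[Hx] M. N. Huxley, *The mean lattice point discrepancy*, Proc. Edinburgh Math. Soc. 38 (1995), 523–531.

[ISS] A. Iosevich, E. Sawyer and A. Seeger, *Mean square discrepancy bounds for the number of lattice points in large convex bodies*, J. Anal. Math. 87 (2002), 209–230; arXiv:math/0205127.

[J] V. Jarník, *Über die Mittelwertsätze der Gitterpunktlehre V*, Časopis Pěst. Mat. Fys. 69 (1940), 148–174.

[M] W. Müller, *On the average order of the lattice rest of a convex body*, Acta Arith. 80 (1997), 89–100.

[N1] W. G. Nowak, *On the average order of the lattice rest of a convex planar domain*, Math. Proc. Cambridge Philos. Soc. 98 (1985), 1–4.

[N2] W. G. Nowak, *A mean-square bound for the lattice discrepancy of bodies of rotation with flat points on the boundary*, arXiv:math/0606276.

[RS] O. Robert and P. Sargos, *Three-dimensional exponential sums with monomials*, J. Reine Angew. Math. 591 (2006), 1–20.
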